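# Gauge Bäcklund Transformations in KdV Variables for All Simple Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the KdV hierarchy of an arbitrary simple Lie algebra and all its Bäcklund-gauge transformations that are rational in the spectral parameter. Each of them is a differential polynomial in the original field and in finitely many potentials of conserved densities. These potentials are labelled by the elements of the kernel of the cyclic element that are tangent to an affine Schubert variety. For a transformation with one pole the result is optimal: no smaller set of auxiliary functions suffices. We compute the labels for all minuscule and quasi-minuscule poles, and for arbitrary poles in types $A_n$ and $C_n$. A polynomial transformation with a single auxiliary function exists only for $A_n$ and $B_n$, whereas $E_6$, $E_7$ and $E_8$ require two, three and eight.

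## 1 Introduction

Much of the structure of an integrable hierarchy comes from the gauge invariance of the zero curvature condition

$$\partial_xA_t-\partial_tA_x+[A_x,A_t]=0. \tag{1.1}$$

Miura and Bäcklund transformations are both instances of this invariance. In particular, two KdV configurations $I$ and $J$ are related by a Bäcklund-gauge transformation $K(\lambda)$ when

$$\partial_xK=KA_x(I)-A_x(J)K,\qquad \partial_tK=KA_t(I)-A_t(J)K. \tag{1.2}$$

De Carvalho Ferreira, Gomes, Lobo and Zimerman [1] studied these transformations for $A_n$, following the $sl(2)$ analysis of [2]. They found $n+1$ Miura-gauge transformations $S$ for $n\le3$ and proposed the same pattern for all $n$. They then formed $K=S'US^{-1}$, where $U$ is an mKdV Bäcklund matrix. For $A_2$ and suitable pairs $S,S'$, a direct computation showed that the mKdV variables drop out. What remains is polynomial in the KdV fields and in one potential $Q$, with $\partial_xQ=I_1-J_1$, as in the Wahlquist–Estabrook transformation [3]. The extension to type II transformations and to other algebras was left open.

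More is known for the elementary transformation of $A_n$. It goes back to Adler [4] (see also [5, 6]). Terng and Wu [7] proved for every $n$ that its matrix is a differential polynomial in the field and one further function. For $B_n$ they obtained transformations governed by a first order system for a projection matrix [8]. The existence of Bäcklund transformations in general is understood through loop group factorization [9] or Hecke modifications [10], and the geometric picture of the flows that we use is that of [11]. These methods produce $K$ from a large system of Riccati type. To our knowledge, they have not been used to decide which variables $K$ really depends on, or how many are needed.

In this paper we answer that question. A pole of $K$ has a type, which is a dominant coweight $\mu$. We attach to $\mu$ a finite set of $p(\mu)$ potentials and prove that $K$ is a differential polynomial in $I$ and these potentials. We also prove that $p(\mu)-1$ auxiliary functions never suffice, however they are chosen (Theorem 5). The least number over all nontrivial transformations, with any number of poles, is

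| $A_n$ | $B_n$ | $C_n$ | $D_n\ (n\ge4)$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 1 | $\lceil n/2\rceil$ | 2 | 2 | 3 | 8 | 4 | 2 |

If denominators are allowed, no potential is needed at all (Theorem 6).

Section 2 recalls the hierarchies, and Section 3 classifies the Miura-gauge transformations. Section 4 constructs the Bäcklund transformations for all flows. Section 5 contains the main theorem, and Section 6 computes $p(\mu)$. Section 7 describes the resulting Bäcklund equations, and Section 8 discusses what remains open. The standard facts that we use are stated in Appendix A as (A1)–(A4).

## 2 mKdV and KdV Equations

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra with rank $n$, Coxeter number $h$ and highest root $\theta$. Put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$. Let $G$ be the adjoint group, regarded as a group of matrices, with subgroups $N_\pm$ and $B_\pm$.

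On $\hat{\mathfrak g}=\mathfrak g((\lambda^{-1}))$ we use the principal gradation, in which $\lambda^kE_\alpha$ has grade $\operatorname{ht}\alpha+kh$. We write $X=X_++X_-$ with $X_+\in\mathfrak g[\lambda]$ and $X_-\in\lambda^{-1}\mathfrak g[[\lambda^{-1}]]$. The cyclic element

$$E=e+\lambda f,\qquad e=\sum_{i=1}^nE_{\alpha_i},\qquad f=E_{-\theta},$$

gives a decomposition $\hat{\mathfrak g}=\mathcal K\oplus\mathcal M$ into the kernel and the image of $\operatorname{ad}E$. Put

$$G_1=\{g\in G[[\lambda^{-1}]]:g(\infty)=1\},\qquad \mathcal G_-=\exp\hat{\mathfrak g}_{<0}=N_-G_1.$$

By (A2), the centralizer of $E$ in the loop group is the abelian group $\Omega\times\exp\mathcal K_{<0}$. Here $\Omega$ is a finite group with one element for each class of coweights modulo coroots. For $A_n$ it consists of the powers of $E$, taken up to scalars.

Fix a graded subspace $V\subset\mathfrak n_-$ with $\mathfrak b_-=V\oplus[e,\mathfrak n_-]$. It has dimension $n$ and contains $f$. Write $\partial=\partial_x$ and

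$$L(q)=\partial+E+q,\qquad q\in\mathfrak b_-.$$

The mKdV operator has $q=u\in\mathfrak h$, and the KdV operator has $q=J\in V$. The following facts are due to Drinfeld and Sokolov [12]. All the objects in them are differential polynomials in the fields.

* **(a)** There are unique $\eta\in N_-$ and $J\in V$ with $\eta L(q)\eta^{-1}=L(J)$.
* **(b)** There are unique $\Theta(q)\in\exp\mathcal M_{<0}$ and $H(q)\in\mathcal K_{<0}$ with $L(q)=\Theta(\partial+E+H)\Theta^{-1}$. The components of $H$ are conserved densities.
* **(c)** For $E^{(N)}\in\mathcal K_N$ with $N>0$, there is a unique $A_N(J)\in\mathfrak g[\lambda]$ such that $A_N-\Theta E^{(N)}\Theta^{-1}\in\hat{\mathfrak g}_{<0}$ and $[L(J),A_N]\in V$. The $N$-th KdV flow is $\partial_{t_N}J=[L(J),A_N(J)]$.

These constructions are homogeneous when $\partial$ has weight $1$ and the component of $q$ of grade $-j$ has weight $j+1$. In particular $\Theta(0)=1$ and $H(0)=0$. Since $f\in V$, the operator $L(J)$ is unchanged by the Galilean shift

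$$\lambda\to\lambda-\sigma,\qquad J\to J+\sigma f. \tag{2.1}$$

**Lemma 1.** *Let $K\in G((\lambda^{-1}))$ have $x$-dependent coefficients and satisfy $KL(q)K^{-1}=L(\tilde q)$. Then*

$$K=\Theta(\tilde q)\,\omega\,e^{Q}\,\Theta(q)^{-1},\qquad \partial Q=H(q)-H(\tilde q), \tag{2.2}$$

*with $\omega\in\Omega$ and $Q\in\mathcal K_{<0}$. In particular $K\in\mathcal G_-\omega$.*

*Proof.* The matrix $M=\Theta(\tilde q)^{-1}K\Theta(q)$ satisfies
$$\partial M=[M,E]+MH(q)-H(\tilde q)M.$$
Since $E$ is semisimple, the graded space of matrices splits into the kernel and the image of $\operatorname{ad}E$. Multiplication by $H(q)$ or $H(\tilde q)$ preserves both summands, so the image part of $M$ satisfies the same equation. Its component of highest grade then commutes with $E$, and therefore vanishes. Thus $M$ commutes with $E$, so $M=\omega e^Q$. The equation for $M$ now gives the one for $Q$. ∎

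We call the components of $Q$ the *potentials*. A component of grade $-j$ is said to have weight $j$.

## 3 Miura Transformation

For $sl(2)$ the two Miura maps differ by $u\to-u$, which is conjugation by $E$. In general, conjugation by $\omega\in\Omega$ fixes $\mathcal K$ and preserves the gradation, so it is a symmetry of all mKdV flows. Let $S_1(u)\in N_-$ be the element $\eta$ of (a) for $q=u$, and put

$$S_\omega(u)=S_1(\omega u\omega^{-1})\,\omega. \tag{3.1}$$

Each $S_\omega$ takes $L(u)$ to KdV form. For $A_n$ these are the $n+1$ matrices proposed in [1], and they correspond to the cyclic permutations of factors in [4, 5]. There are no others.

**Proposition 2.** *Let $S\in G$ be rational in $\lambda$, with denominator in $\mathbb C[\lambda]$ and with differential polynomials in $u$ as coefficients. If $SL(u)S^{-1}$ is a KdV operator, then $S=S_\omega$ for some $\omega\in\Omega$.*

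*Proof.* Fix $\sigma\in\mathbb C$. The coset $G[[\lambda-\sigma]]S$ depends on finitely many derivatives of $u$, and it moves in $x$ by right multiplication by $E+u$. If $u^{(r)}$, $r\ge0$, were the highest derivative on which it depends, its velocity would involve $u^{(r+1)}$, which is impossible. Hence the coset is constant, and it is fixed by $E+u$ for all $u$.

It is then fixed by $\mathfrak h$, by each $E_{\alpha_i}$ and by $\lambda f$. These generate $\mathfrak b_++\lambda\mathfrak g[\lambda]$, which is dense in $\mathfrak g[[\lambda-\sigma]]$ when $\sigma\ne0$. By (A3), the coset is trivial for $\sigma\neq0$ and is the coset of some $\omega\in\Omega$ for $\sigma=0$. So $S\omega^{-1}\in G[\lambda]$. Lemma 1 gives $S\omega^{-1}\in G[\lambda]\cap\mathcal G_-\Omega=N_-$, and the uniqueness in (a) gives $S=S_\omega$. ∎

## 4 Bäcklund Transformation

A matrix $K\in G(\mathbb C(\lambda))$ has *type* $\mu$ at $\sigma$ if it lies in $G[[t]]\,t^\mu\,G[[t]]$, where $t=\lambda-\sigma$ and $\mu$ is a dominant coweight. The finite points $\sigma_a$ where the type $\mu_a$ is nonzero are its *poles*, and $D=\sum_a\mu_a[\sigma_a]$ is its *divisor*. Coweights are compared in the dominance order. The fundamental coweights are denoted by $\varpi_k$.

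A solution of (1.2) has the form $K(x)=\Psi_J(x)K(x_0)\Psi_I(x)^{-1}$, where the fundamental solutions $\Psi_I,\Psi_J$ are entire in $\lambda$. Its divisor is therefore constant.

As an illustration, take the type I matrix of $A_n$ used in [1]. It is $U=1+(\text{terms of grade }{-1})$. Hence $EU$ is $E$ plus a diagonal matrix, and its determinant is $\pm(\lambda-\sigma)$ with $\sigma\ne0$. By (3.1), the product $S_{\omega'}US_\omega^{-1}$ with $\omega'=E^{k+1}\omega$ and $0\le k\le n$ has divisor $\varpi_1[\sigma]+\varpi_k[0]$, where $\varpi_0=0$. The pairs selected in [1] are those with $k=0$, for which the pole at $\lambda=0$ cancels.

Now fix any divisor $D$. Put $\mu=\sum\mu_a$, and let $\omega\in\Omega$ correspond to the class of $\mu$. Define

$$Y_D=\{g\in G_1:\ k=g\omega\text{ is rational with divisor}\le D\}.$$

By (A3), this is an irreducible affine variety, open in a product of Schubert varieties. An element $X\in\mathfrak g[\lambda]$ acts on the cosets $G[\lambda]k$ by right multiplication. In terms of the representative $k$, this action is the vector field $(kXk^{-1})_-k$, which is therefore tangent to $Y_D$.

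Let $\mathbb C\{I\}$ be the ring of differential polynomials in a KdV field $I$. We extend $\partial$ and the flows to the ring

$$R_D=\mathbb C\{I\}\otimes\mathbb C[Y_D]$$

by

$$\partial k=\big(k(E+I)k^{-1}\big)_-k,\qquad \partial_{t_N}k=\big(kA_N(I)k^{-1}\big)_-k. \tag{4.1}$$

By (1.1), each $\partial_{t_N}$ commutes with $\partial$.

**Proposition 3.** *There are unique $K\in N_-k$ and $J\in V$, with coefficients in $R_D$, such that $KL(I)K^{-1}=L(J)$. They satisfy (1.2) for every flow, and $J$ obeys the same KdV equations as $I$. Every Bäcklund-gauge transformation with divisor $\le D$ is obtained by evaluating $K$ on a solution of (4.1).*

*Proof.* We have $k(E+I)k^{-1}\in E+\hat{\mathfrak g}_{\le0}$. By (4.1), $kL(I)k^{-1}=\partial+(k(E+I)k^{-1})_+$, which is $L(q)$ for some $q\in\mathfrak b_-$. Fact (a) then gives $K=\eta k$ and $J$.

Write $K(\partial_{t_N}+A_N(I))K^{-1}=\partial_{t_N}+B$. By (4.1), $B\in\mathfrak g[\lambda]$. By (2.2), $K$ conjugates $\Theta(I)E^{(N)}\Theta(I)^{-1}$ into $\Theta(J)E^{(N)}\Theta(J)^{-1}$. As $K\in\mathcal G_-\omega$, the latter differs from $B$ by an element of $\hat{\mathfrak g}_{<0}$. Gauge invariance of (1.1) gives $[L(J),B]=\partial_{t_N}J\in V$. Hence $B=A_N(J)$ by the uniqueness in (c).

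Conversely, Lemma 1 shows that any solution of (1.2) with divisor $\le D$ can be written as $\eta k$ with $\eta\in N_-$ and $k\in Y_D\,\omega$. Projecting (1.2) onto the negative powers of $\lambda$, after conjugation by $\eta^{-1}$, gives (4.1). ∎

Thus $R_D$ is the ring of all differential polynomials in $I$, $J$ and the coefficients of $K$, taken modulo the Bäcklund equations. By (2.2) it contains the potentials. The construction does not use the equations of $Y_D$. So $K$, $J$ and $Q$ are given by universal homogeneous formulas over $\mathbb C\{I\}\otimes\mathbb C[G_1]$.

A minuscule pole reduces to Adler's construction.

**Proposition 4.** *If $\varpi$ is minuscule, every transformation with divisor $\varpi[0]$ is locally of the form $K=S_\omega(u)S_1(u)^{-1}$.*

*Proof.* The stabilizer in $G$ of the coset $G[\lambda]\omega$ is a parabolic subgroup containing $B_+$, and $Y_{\varpi[0]}$ is the open $N_-$-orbit of this coset. So $G[\lambda]K(x_0)=G[\lambda]\omega\eta_0^{-1}$ for some $\eta_0\in N_-$.

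Solve $(\partial+e+I)\Psi=0$ with $\Psi(x_0)=\eta_0$. Near $x_0$ write $\Psi=\eta b$ with $\eta\in N_-$ and $b\in B_+$. The operator $\eta^{-1}(\partial+e+I)\eta$ lies both in $\partial+\mathfrak b_+$ and in $\partial+e+\mathfrak b_-$. It therefore equals $\partial+e+u$ with $u\in\mathfrak h$, and $\eta=S_1(u)$. Now $K$ and $S_\omega(u)S_1(u)^{-1}$ give solutions of (4.1) with the same initial value, so they coincide. ∎

## 5 Bäcklund Transformation in KdV Variables

In the $A_2$ example of [1], $Y_D$ is a plane and the first equation of (4.1) is a pair of Riccati equations. One coordinate of the plane is the potential $Q$, and the other is recovered from $\partial Q$. We now determine how far such an elimination can go in general.

Let $s(D)$ be the least number of elements $y_1,\dots,y_s\in R_D$ such that $K$ is a differential polynomial in $I,J,y_1,\dots,y_s$. These *auxiliary functions* need not be potentials, nor homogeneous.

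Let $T_\mu\subset\lambda^{-1}\mathfrak g[\lambda^{-1}]$ be the Zariski tangent space of $Y_{\mu[0]}$ at $g=1$, and define

$$\mathcal K_\mu=\{\kappa\in\mathcal K_{<0}:\ \kappa_-\in T_\mu\},\qquad p(\mu)=\dim\mathcal K_\mu. \tag{5.1}$$

This space is graded, and it is finite dimensional because $\mathcal K\cap\mathfrak n_-=0$. Extend a homogeneous basis of $\mathcal K_\mu$ to a homogeneous basis of $\mathcal K_{<0}$. We call the components of $Q$ along the basis vectors of $\mathcal K_\mu$ the *essential potentials*.

**Theorem 5.** *Let $D=\sum_a\mu_a[\sigma_a]$ and $\mu=\sum_a\mu_a$.*

*(i) The matrix $K$ and the new field $J$ are differential polynomials in $I$ and the $p(\mu)$ essential potentials. So are the time derivatives of these potentials along every flow.*

*(ii) We have $\max_ap(\mu_a)\le s(D)\le p(\mu)$. In particular, for one pole and every $\sigma\in\mathbb C$,*
$$s(\mu[\sigma])=p(\mu).$$

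*Proof.* For (i) we show that $I$ and the essential potentials generate $R_D$ as a differential algebra. Below, $\mathbb C[\epsilon]$ is the ring of dual numbers, with $\epsilon^2=0$ and with zero derivation.

*Step 1: one pole at the origin.* Since $\omega$ has grade zero, $Y_{\mu[0]}$ is homogeneous. So $R=R_{\mu[0]}$ is graded by weight, and its part of weight zero is $\mathbb C$. Let $R_+$ be the ideal of elements of positive weight. By induction on the weight, homogeneous elements generate $R$ as a differential algebra as soon as they span

$$R_+/(R_+^2+\partial R_+). \tag{5.2}$$

A linear form on (5.2) is the same as a differential homomorphism $\varphi:R\to\mathbb C[\epsilon]$ with $\varphi(R_+)\subset\epsilon\mathbb C$.

Suppose that $\varphi(I)=0$. We have $\varphi(K)=(1+\epsilon X)\omega$ with $X\in\hat{\mathfrak g}_{<0}$ and $X_-\in T_\mu$. Applying $\varphi$ to the first equation of (1.2) gives
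$$\varphi(J)=\epsilon[X,E].$$
The left side lies in $\epsilon V$ and the right side in $\epsilon\mathcal M$. Since $V\cap\mathcal M=0$ by (A1), both vanish. Hence $X\in\mathcal K_\mu$, and (2.2) gives $\varphi(Q)=\epsilon X$.

If $\varphi$ also kills the essential potentials, then $X=0$ and $\varphi(R_+)=0$. So $I$ and the essential potentials span (5.2).

*Step 2: arbitrary poles.* Replace each $\sigma_a$ by $\tau\sigma_a$, and give $\tau$ weight $h$. By (A4), the resulting varieties form a homogeneous family $\mathcal Y\subset G_1\times\mathbb C$. Its scheme-theoretic fibres at $\tau=1$ and $\tau=0$ are $Y_D$ and $Y_{\mu[0]}$.

The ring $\mathcal R=\mathbb C\{I\}\otimes\mathbb C[\mathcal Y]$ is a graded differential algebra with $\partial\tau=0$, and $\mathcal R/\tau\mathcal R=R_{\mu[0]}$. By Step 1 and induction on the weight, $\mathcal R$ is generated by $\tau$, $I$ and the essential potentials. Setting $\tau=1$ proves (i), and with it the upper bound in (ii).

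*Step 3: the lower bound.* We prove $s(D)\ge p(\mu_1)$. By (2.1) we may assume that $\sigma_1=0$.

We first construct, for each $a\ne1$, an $x$-independent matrix $k_a$ that commutes with $E$ and has divisor $\mu_a[\sigma_a]$. In the notation of (A2), choose $z_a$ with $z_a^h=\sigma_a$ and a cocharacter $\mu'$ of $T'$ conjugate to $\mu_a$. Put

$$k_a=z^{-\rho}\,b(z)\,z^{\rho},\qquad b(z)=\prod_{i=0}^{h-1}(z_a-\zeta^{-i}z)^{w^i\mu'}.$$

Then $b(\zeta z)=w(b(z))$, so $k_a$ is a rational function of $\lambda$ commuting with $E$. It has type $\mu_a$ at $\sigma_a$ and no other nonzero pole. Since $\sum_iw^i\mu'=0$, we have $b(0)=1$. Near $\lambda=0$, therefore, $k_a$ is the exponential of a series of positive grades, and so it has no pole there.

Let $\omega_1\in\Omega$ correspond to the class of $\mu_1$. For $\kappa\in\mathcal K_{\mu_1}$ put

$$K_\kappa=(1+\epsilon\kappa)\,\omega_1\prod_{a\ne1}k_a.$$

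The factor $(1+\epsilon\kappa)\omega_1$ defines a $\mathbb C[\epsilon]$-point of the Schubert variety of $\mu_1$ at $0$, and it is regular at the other finite points. The remaining factors are regular at $0$. Also $K_\kappa\in\mathcal G_-\omega$, by (A2). Hence $K_\kappa$ defines a $\mathbb C[\epsilon]$-point of $Y_D$.

As $K_\kappa$ commutes with $E$, this point is a stationary solution of (4.1) with $I=0$. We obtain a differential homomorphism $\varphi_\kappa:R_D\to\mathbb C[\epsilon]$ with

$$\varphi_\kappa(I)=\varphi_\kappa(J)=0,\qquad \varphi_\kappa(K)=K_\kappa.$$

Let $y_1,\dots,y_s$ be auxiliary functions. Then $\varphi_\kappa(y_i)=c_i+\epsilon\,l_i(\kappa)$, where $c_i$ does not depend on $\kappa$ and $l_i$ is linear. If every $l_i(\kappa)$ vanishes, then $\varphi_\kappa(K)$ contains no $\epsilon$, so $\kappa=0$. The linear map $(l_1,\dots,l_s)$ is therefore injective on $\mathcal K_{\mu_1}$, and $s\ge p(\mu_1)$. ∎

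One of the $A_2$ equations in [1] is linear in $Q$ and can be solved for it after dividing by $I_1-J_1$. This feature is also general.

**Theorem 6.** *For every divisor $D$, the potentials and the matrix $K$ are rational functions of $I$, $J$ and their $x$-derivatives.*

*Proof.* Let $F$ be the field of fractions of $R_D$, and let $F_0$ be the differential subfield generated by $I$ and $J$. Suppose that some potential $y$ is not in $F_0$.

In characteristic zero, $F\otimes_{F_0}F$ is reduced and its minimal primes are differential ideals. Choose a minimal prime not containing $y\otimes1-1\otimes y$. This gives two embeddings of $F$ into a differential field that agree on $F_0$ and give different values $Q,Q'$ to the potentials. Let $K,K'$ be the corresponding matrices.

By (2.2), $c=Q'-Q$ is a nonzero constant element of $\mathcal K_{<0}$, and
$$C=K^{-1}K'=\Theta(I)\,e^{c}\,\Theta(I)^{-1},\qquad \partial C=[C,E+I].$$
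The derivatives of $I$ remain algebraically independent over the new constants, because linear dependence over constants is detected by Wronskians. As $C$ is rational in $\lambda$ with denominator in $\mathbb C[\lambda]$, it is a polynomial in finitely many of these derivatives. Comparing the highest derivatives on the two sides of $\partial C=[C,E+I]$ shows that $C$ does not depend on $I$.

Hence $C=e^c$, and $c$ commutes with $V$, in particular with $f$. Each homogeneous component of $c$ then commutes with both $e$ and $f$. At $\lambda=1$ such a component is nilpotent, since it commutes with $e$. It is also semisimple, since it commutes with $e+f$. So $c=0$, a contradiction. Thus $Q$ is defined over $F_0$, and so is $K$ by (2.2). ∎

## 6 Counting the Potentials

The class of $\mu$ contains a least dominant element $\varpi$, which is minuscule or zero. By (A2), $\omega$ is $\lambda^\nu$ times a constant matrix, where $\nu$ is the antidominant conjugate of $\varpi$. Let $\mathfrak a\subset\mathfrak n_+$ be spanned by the $E_\alpha$ with $\langle\nu,\alpha\rangle=-1$. For $\varpi\ne0$, this is an abelian subalgebra containing $E_\theta$, and it is irreducible under the Levi subgroup centralizing $\nu$. Conjugation by that subgroup preserves $Y_{\mu[0]}$ and $T_\mu$.

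Note that $\mu'\le\mu$ implies $\mathcal K_{\mu'}\subset\mathcal K_\mu$. We shall bound $\mathcal K_\mu$ from below by root curves and from above by pole orders. Both devices are familiar from the study of tangent spaces of Schubert varieties [13, 14].

For $c\neq0$ and $r\ge1$,

$$\exp(c\lambda^{-r}E_\alpha)\,\omega\quad\text{has type conjugate to}\quad\nu+r\alpha^\vee. \tag{6.1}$$

Indeed, put $l=\langle\nu,\alpha\rangle\in\{0,\pm1\}$. In the $SL_2$ of $\alpha$, the matrix has nonzero entries $\lambda^{l/2}$, $\lambda^{-l/2}$ and $c\lambda^{-r-l/2}$. The last of these has the least order, which gives (6.1). Consequently $\lambda^{-r}E_\alpha\in T_\mu$ whenever the dominant conjugate of $\nu+r\alpha^\vee$ is $\le\mu$.

**Lemma 7.** *(i) If $\mu\ge\varpi+m\theta^\vee$, then $\mathcal K_\mu$ contains $\lambda^{-m}\mathcal K_\varpi$ and every $\mathcal K_{-j}$ with $0<j<mh$.*

*(ii) If $\mathcal K_\mu$ has a nonzero element of grade $-j$, then $j\le h\langle\mu,\chi\rangle$ for every nonzero dominant weight $\chi$.*

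*Proof.* (i) By (6.1) and $G$-invariance, $T_{m\theta^\vee}$ contains $\lambda^{-r}\mathfrak g$ for $1\le r\le m$. Types are subadditive, so $Y_{m\theta^\vee[0]}\subset Y_{\mu[0]}$. This gives the claim for $j<mh$.

If $\varpi\neq0$, then $\nu+\theta^\vee$ is conjugate to $\varpi$. So (6.1) gives $\lambda^{-m-1}E_\theta\in T_\mu$, and hence $\lambda^{-m-1}\mathfrak a\subset T_\mu$. On the other hand, the Schubert variety of $\varpi$ is a single orbit, so
$$T_\varpi=(\omega\,\mathfrak g[\lambda]\,\omega^{-1})_-=\lambda^{-1}\mathfrak a. \tag{6.2}$$
It follows that $\lambda^{-m}\mathcal K_\varpi\subset\mathcal K_\mu$.

(ii) Pass to the simply connected cover, and take the irreducible representation of lowest weight $-\chi$. In it, $\lambda^{\langle\mu,\chi\rangle}g\omega$ is polynomial in $\lambda$ for all $g\in Y_{\mu[0]}$. Hence $X=\lambda^{\langle\mu,\chi\rangle}\kappa\,\omega$ is polynomial for $\kappa\in\mathcal K_\mu$.

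If $\kappa\ne0$ has grade $-j$, then $X$ is nonzero, has grade $h\langle\mu,\chi\rangle-j$ and commutes with $E$. The coefficient of the lowest power of $\lambda$ in $X$ commutes with $e$. It is thus a highest weight vector for the principal $sl_2$, so its grade is nonnegative. The grade of $X$ is at least as large. ∎

**Theorem 8.** *The weights $j$ of the essential potentials are as follows.*

*(i) For minuscule $\mu$ they are given in the last column of the table below.*

*(ii) For $\mu=\theta^\vee$ they are the $n$ exponents of $\mathfrak g$.*

*(iii) For $A_n$ and any $\mu=\sum c_i\varpi_i$, they are the integers $j$ not divisible by $n+1$ with*
$$1\le j\le\min(d,d^*),\qquad d=\sum_i i\,c_i,\qquad d^*=\sum_i(n+1-i)\,c_i.$$

*(iv) For $C_n$ and any $\mu=(m_1\ge\dots\ge m_n\ge0)$, they are the odd integers $j$ with $1\le j\le2nm_1$. Here the $m_i$ are all integers or all half-integers.*

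| $\mathfrak g$ | $\mu$ | dimensions of the $sl_2$ summands of $\mathfrak a$ | weights $j$ |
|---|---|---|---|
| $A_n$ | $\varpi_k$ | those of $\mathbb C^k\otimes\mathbb C^{n+1-k}$ | $1,2,\dots,\min(k,n+1-k)$ |
| $B_n$ | $\varpi_1$ | $2n-1$ | $1$ |
| $C_n$ | $\varpi_n$ | $2n-1,\ 2n-5,\dots$ | odd $j\le n$ |
| $D_n$ | $\varpi_1$ | $2n-3,\ 1$ | $1,\ n-1$ |
| $D_n$ | $\varpi_{n-1},\varpi_n$ | $2n-3,\ 2n-7,\dots$ | odd $j\le n-1$ |
| $E_6$ | $\varpi_1,\varpi_6$ | $11,\ 5$ | $1,\ 4$ |
| $E_7$ | $\varpi_7$ | $17,\ 9,\ 1$ | $1,\ 5,\ 9$ |

*Proof.* (i) By (6.2) and (A1), $\mathcal K_\varpi$ is identified with the kernel of $\operatorname{ad}e$ on $\mathfrak a$. A vector of height $h-j$ corresponds to the weight $j$.

Since $\mathfrak a$ is abelian, $e$ acts on it as a principal nilpotent of the Levi subalgebra. The heights in $\mathfrak a$ run from $1$ to $h-1$. An irreducible summand of dimension $h+1-2j$ for the corresponding $sl_2$ therefore occupies the heights $j,\dots,h-j$, and contributes one potential of weight $j$.

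In the order of the table, $\mathfrak a$ is a tensor product of two defining representations, the vector of $B_{n-1}$, $S^2\mathbb C^n$, the vector of $D_{n-1}$, $\Lambda^2\mathbb C^n$, a half-spinor of $D_5$, and the $\mathbf{27}$ of $E_6$. Their standard decompositions under the principal $sl_2$ give the third column.

(ii) We have $T_{\theta^\vee}=\lambda^{-1}\mathfrak g$ by [15, 14]. By (A1), a nonzero element of $\mathcal K_{-j}$ involves a power $\lambda^{-r}$ with $r\ge2$ exactly when $j>h$.

(iii) Lemma 7(ii), applied to the first and last fundamental weights, gives $j\le\min(d,d^*)$.

For the converse, write $\mu=(m_1\ge\dots\ge m_h=0)$ with $h=n+1$. Then $d=\sum m_i$ and $d^*=hm_1-d$. The element $\omega$ is represented by $E^d$, a monomial matrix whose exponents are $a=\lfloor d/h\rfloor$ or $a+1$.

Let $j\le\min(d,d^*)$ with $h\nmid j$. Then $\hat{\mathfrak g}_{-j}$ is spanned by root vectors, and it is enough to show that each such vector $\xi\notin\mathfrak n_-$ lies in $T_\mu$. Put $X=(1+c\xi)E^d$. Both $X$ and $\lambda^{m_1}X^{-1}=E^{d^*}(1-c\xi)$ contain only nonnegative grades, so both are polynomial. The type $(l_1\ge\dots\ge l_h)$ of $X$ thus satisfies $0\le l_i\le m_1$ and $\sum l_i=d$.

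By (6.1), this type arises from that of $E^d$ by raising one exponent and lowering another. Hence $l_2,\dots,l_{h-1}\in\{a,a+1\}$. Consider the partial sums $\delta_i=\sum_{r\le i}(m_r-l_r)$. We have $\delta_1\ge0$ and $\delta_{h-1}=l_h\ge0$. If some $\delta_i$ were negative, there would be indices $2\le r\le i<r'\le h-1$ with $m_r<l_r$ and $m_{r'}>l_{r'}$. This would give $m_r\le a<m_{r'}$, which is impossible. So $X$ has type $\le\mu$, and $\xi\in T_\mu$.

(iv) Lemma 7(ii), with $\chi$ the first fundamental weight, gives $j\le2nm_1$. The vectors $\varepsilon_i$ are positive coroots and $\theta^\vee=\varepsilon_1$, so $\mu\ge\varpi+\lfloor m_1\rfloor\theta^\vee$. Lemma 7(i) and part (i) then give all odd $j\le2nm_1$. ∎

**Corollary 9.** *The minimum of $s(D)$ over all divisors $D\ne0$ is given by the table in Section 1. For one pole, a single auxiliary function suffices exactly in the following cases, where we identify $C_2$ with $B_2$:*

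* *$A_n$ with $\mu=\varpi_1$ or $\mu=\varpi_n$;*
* *$A_1$ with $\mu=2\varpi_1$;*
* *$B_n$ with $\mu=\varpi_1$.*

*Proof.* Every nonzero dominant coweight dominates either a minuscule coweight or $\theta^\vee$. The table therefore follows from Theorem 5(ii) and Theorem 8(i),(ii).

For $A_n$ the list follows from Theorem 8(iii). In the other types, Theorem 8(i),(ii) gives $p(\mu)\ge2$ unless $\mathfrak g=B_n$ and $\mu\ge\varpi_1$. It remains to exclude $\mu>\varpi_1$.

Such a $\mu$ is a partition of an odd number greater than $1$. It dominates $(1,1,1,0,\dots,0)$ if $n\ge3$, and $(2,1)$ if $n=2$. Here $\nu=-\varepsilon_1$, and there are two roots $\alpha$ of height $h-3$:

* $\varepsilon_1+\varepsilon_4$ and $\varepsilon_2+\varepsilon_3$ if $n\ge4$;
* $\varepsilon_1$ and $\varepsilon_2+\varepsilon_3$ if $n=3$;
* $\varepsilon_1-\varepsilon_2$ and $\varepsilon_2$ if $n=2$.

For the first root, $\nu+\alpha^\vee$ is conjugate to $\varpi_1$. For the second, it is conjugate to the partition just named. By (6.1), $\mathcal K_{-3}\subset\mathcal K_\mu$. Since also $\mathcal K_{-1}\subset\mathcal K_\mu$, we get $p(\mu)\ge2$. ∎

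## 7 Bäcklund Equations

Consider first $B_n$ with $\mu=\varpi_1$. With $f$ suitably normalized, the KdV linear problem is $P\psi=\lambda\partial\psi$, where $P$ is monic and skew-adjoint of order $2n+1$. The Miura map is [12]

$$P=(\partial-u_1)\cdots(\partial-u_n)\,\partial\,(\partial+u_n)\cdots(\partial+u_1).$$

The element $\omega$ exchanges the affine simple roots $\alpha_0$ and $\alpha_1$, so it reverses the sign of $q=u_1$ only. By Proposition 4 and (2.1), the transformation with divisor $\varpi_1[\sigma]$ is

$$P-\sigma\partial=(\partial-q)M(\partial+q),\qquad \tilde P-\sigma\partial=(\partial+q)M(\partial-q), \tag{7.1}$$

with $M$ monic and skew-adjoint of order $2n-1$. The function $q$ is a multiple of the potential of weight $1$.

For $n=2$, write $P=\partial^5+a\partial^3+\partial^3a+b\partial+\partial b$ and $M=\partial^3+m\partial+\partial m$. Expanding (7.1) gives $m=a-2q_x+\tfrac12q^2$ and

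$$\tilde a=a-4q_x,\qquad \tilde b=b+2q_{xxx}-4mq_x-2m_xq,$$

together with the single Bäcklund equation

$$b=\tfrac12\sigma-m_{xx}-q_{xxx}+2mq_x+m_xq+\tfrac32q_x^2-mq^2.$$

So there is one potential, and one equation solved for the field of highest weight. Every minuscule transformation has the same structure.

**Proposition 10.** *Let $\varpi$ be minuscule, and let $j$ run over its weights in Theorem 8(i). In a suitable homogeneous basis of $V$, there are $p(\varpi)$ components of $I$, of weights $h+1-j$, that are differential polynomials in the other components and the essential potentials. These $p(\varpi)$ equations are the complete $x$-part of the Bäcklund transformation.*

*Proof.* By (2.1) we may take $\sigma=0$. A linear form on (5.2) is a pair $(I,y)\in V\oplus T_\varpi$ satisfying the stationary linearization of (4.1),

$$(\omega I\omega^{-1})_-=[E,y]_-. \tag{7.2}$$

The map $X\mapsto(\omega X\omega^{-1})_-$ sends $\mathfrak g$ onto $T_\varpi$ and kills $\mathfrak b_+$. It sends $[e,\mathfrak n_-]=[E,\mathfrak n_-]$ into $[E,T_\varpi]_-$. It therefore maps $V$ onto
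$$T_\varpi/[E,T_\varpi]_-=\lambda^{-1}\big(\mathfrak a/[e,\mathfrak a]\big),$$
which has dimension $p(\varpi)$ and grades $j-h$.

Choose a graded splitting $V=V'\oplus V''$ such that $V''$ maps isomorphically onto this quotient. A solution of (7.2) with $I\in V''$ has $I=0$. By Step 1 of the proof of Theorem 5, it vanishes if it also kills the essential potentials.

Hence the components of $I$ along $V'$, together with the essential potentials, generate $R_{\varpi[0]}$. There are exactly $n$ of these generators. The ring contains $\mathbb C\{I\}$, which has differential transcendence degree $n$, so the generators satisfy no differential relation. The expressions for the components along $V''$ are therefore the only equations. ∎

For $E_6$, the $16$ Riccati equations (4.1) thus reduce to two equations, of weights $12$ and $9$, for two potentials. For $E_7$, the $27$ equations reduce to three, of weights $18$, $14$ and $10$.

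## 8 Discussion and Further Developments

The disappearance of the mKdV variables observed in [1] holds for every simple Lie algebra and every rational Bäcklund-gauge transformation. The variables that survive are determined by one tangent space. In particular, the type II transformation with $\mu=\theta^\vee$ needs exactly $n$ potentials, one for each exponent.

For minuscule $\varpi$, the weights $j$ and $h+1-j$ are the degrees of the generators and relations of the cohomology ring of the flag variety $G/P$ of $\varpi$. The reason is that setting $I$ and all derivatives to zero in $R_{\varpi[0]}$ leaves the zero scheme of the vector field $e$ on $G/P$. Its coordinate ring is $H^*(G/P)$ by a theorem of Akyildiz and Carrell [16]; see [17, 18] for related results.

Three questions are not settled here. First, for several fixed poles the two bounds in Theorem 5(ii) may differ. Second, outside types $A_n$ and $C_n$ we have no closed formula for $p(\mu)$ when $\mu$ is neither minuscule nor $\theta^\vee$. There $p(\mu)$ is given by (5.1) and bounded by Lemma 7, and the examples in [14] show that pole orders alone do not determine $T_\mu$. Third, we have not treated twisted algebras, for which the shift (2.1) used in the lower bound is not available.

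## Appendix A Affine Algebraic Structure

**(A1) The kernel of $E$** [19, 12]. The element $e+f$ is regular semisimple. The decomposition $\hat{\mathfrak g}=\mathcal K\oplus\mathcal M$ is graded, and it is orthogonal for the Killing form. The subalgebra $\mathcal K$ is abelian, $\lambda\mathcal K=\mathcal K$, and $\dim\mathcal K_j$ is the multiplicity of $j$ modulo $h$ among the exponents. For $0<j<h$, the elements of $\mathcal K_j$ are $X+\lambda X'$ with $X'\in\mathfrak n_-$. The map $X+\lambda X'\mapsto X$ is a bijection onto the elements of height $j$ that commute with $e$.

Two consequences are used above. First, $\mathcal K\cap\mathfrak n_-=0$, because $[E,\cdot]=[e,\cdot]$ is injective on $\mathfrak n_-$. Second, $V\cap\mathcal M=0$. Indeed, an element of this intersection is orthogonal to the centralizer of $e$, so it lies in $[e,\mathfrak g]\cap V=0$.

**(A2) The centralizer of $E$.** Put $\lambda=z^h$ and $\zeta=e^{2\pi i/h}$, and let $\rho$ be half the sum of the positive coroots. Then $E=z\cdot z^{-\rho}(e+f)z^\rho$. Let $T'$ be the maximal torus centralizing $e+f$. Conjugation by $\zeta^\rho$ acts on $T'$ as a Coxeter element $w$ [19].

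The centralizer of $E$ consists of the elements $z^{-\rho}b(z)z^\rho$ with $b\in T'((z^{-1}))$ and $b(\zeta z)=w(b(z))$. As $w$ fixes no nonzero cocharacter, $b$ is regular at infinity. The centralizer is therefore $\Omega\times\exp\mathcal K_{<0}$, where $\Omega$ corresponds to constant $b$.

The elements of $\Omega$ have grade zero. They represent the elements of length zero in the extended affine Weyl group, one for each class of coweights modulo coroots. Each is $\lambda^\nu$ times a constant matrix, with $\nu$ antidominant and either zero or conjugate to a minuscule coweight.

**(A3) Schubert varieties** [20]. The cosets in $G[[t]]\backslash G((t))$ of type $\le\mu$ form an irreducible projective variety, taken with its reduced structure. It is stable under $G[[t]]$. The type of a product is at most the sum of the types. The only point fixed by $\mathfrak g[[t]]$ is the trivial coset. For $t=\lambda$, the points fixed by $\mathfrak b_++\lambda\mathfrak g[[\lambda]]$ are the cosets of $\Omega$.

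For distinct $\sigma_a$, the product of these varieties embeds as a closed subvariety of $G[\lambda]\backslash G((\lambda^{-1}))$. Its points are the cosets of the rational matrices with divisor $\le D$. It lies in the component determined by the class of $\sum\mu_a$. In that component, the cosets of $G_1\omega$ form an open subset isomorphic to $G_1$.

**(A4) Collision of poles.** As the $\sigma_a$ vary, the products in (A3) extend to a flat projective family with reduced fibres, the Beilinson–Drinfeld Schubert variety. Its fibre at $\sigma_1=\sigma_2=\dots=0$ is the Schubert variety of $\sum\mu_a$. See [17, Proposition 1.2.4] for two points, and [21] and [22, Theorem 4.19] for any number. The family $\mathcal Y$ of Section 5 is its restriction to the line $(\tau\sigma_a)$, intersected with the open set $G_1\omega$.
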